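\documentclass[a4paper,journal,onecolumn,draftclsnofoot,11pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\Sigma\Delta}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]

\begin{document}

\title{Decimation at the Optimal Bit-Rate for Sigma-Delta Quantization of Bandlimited Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how efficiently the output of a stable Sigma-Delta ($\sd$) quantizer can be stored. Let the input be bandlimited and bounded by $\mu$, and let $E$ be the noise level of the quantizer. We show that decimation, followed by filtering, rounding and a modular reduction, gives a uniform error of at most $C(\mu2^{-R}+E)$ with $R$ bits per Nyquist interval. The constant does not depend on the scheme, its order or the oversampling rate. Two fixed look-up tables improve the first term to $(1+\eta)\mu2^{-R}$, and no code has error below $\mu2^{-R}$. This removes the loss in the exponent, and the dependence of the constant on the scheme, from a theorem of Daubechies and Saab. We also show that decimation alone does not suffice: for the greedy first-order scheme its best error is $(2+o(1))2^{-R}\ln R$.
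\end{abstract}

\section{Introduction}

An oversampling analog-to-digital converter takes $\lambda\gg1$ samples per Nyquist interval and quantizes each of them coarsely, often to one bit. With a stable $\sd$ scheme of order $r$, the resulting stream determines the signal to within $O(\lambda^{-r})$ \cite{DD}. About $r\log_2\lambda$ bits should be enough to express this accuracy, so the stream is highly redundant. The standard way to compress it is decimation, in which the bits are summed over blocks and only a few of the sums are kept \cite{Candy,Hog}.

Daubechies and Saab \cite{DS} proved that decimation to $\lambda'>1$ samples per Nyquist interval gives an error of order $2^{-R/\lambda'}$ at the bit-rate $R$. In this note we reach the optimal order $2^{-R}$, and then the optimal constant. The main idea is to decimate to a rate well above the Nyquist rate, where reconstruction is stable, and to store the surplus samples only modulo a fixed integer.

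\subsection{Preliminaries}

Let $B_\pi(\mu)$ be the set of real $f\in L^2(\R)$ with $\|f\|_\infty\le\mu$ whose spectrum (the support of the Fourier transform) lies in $[-\pi,\pi]$. The Nyquist interval then has length one. We write $\sinc t=\sin(\pi t)/(\pi t)$ and $(\Delta u)_n=u_n-u_{n-1}$. The letter $C$ denotes absolute constants, which may change from line to line.

Fix $\lambda\ge2$, an integer $r\ge1$, and $U>0$. We call a pair $(f,q)$ \emph{admissible} if $f\in B_\pi(\mu)$ and $q$ is a real sequence with
\begin{equation}\label{eq:state}
f(n/\lambda)-q_n=(\Delta^ru)_n\quad(n\in\Z)\qquad\text{for some $u$ with }\|u\|_\infty\le U.
\end{equation}
Every $r$th order $\sd$ scheme whose state is bounded by $U$ produces admissible pairs, whatever its alphabet and quantization rule. The basic example is the greedy one-bit scheme $q_n=\sign(u_{n-1}+f(n/\lambda))$, for which $r=U=\mu=1$. The \emph{noise level} is
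\[
E:=U\Big(2\sin\frac{\pi}{2\lambda}\Big)^r\le U\Big(\frac\pi\lambda\Big)^r .
\]

A \emph{code} consists of an encoder and a decoder. The encoder maps $q$ to a sequence of symbols from a finite set $\Omega$, attached to the times $j\tau$, $j\in\Z$. The decoder maps this sequence to a function $\tilde f$. The \emph{rate} is $\tau^{-1}\log_2|\Omega|$. The \emph{distortion} is the supremum of $\|f-\tilde f\|_\infty$, taken over all admissible pairs unless we say otherwise.

Since an infinite sequence of symbols could describe $f$ exactly, we require decoders to have \emph{fading memory}. This means that for each $\zeta>0$ there is a $W$ such that, for every $t$, two encoded sequences that agree on $[t-W,t+W]$ give values $\tilde f(t)$ within $\zeta$ of each other. Linear reconstruction with a rapidly decaying kernel has this property.

\subsection{Decimation and prior work}

For an integer $N\ge1$, put $\lambda'=\lambda/N$ and
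\begin{equation}\label{eq:y}
(Sh)_n:=\frac1N\sum_{j=0}^{N-1}h_{n-j},\qquad y_k:=(S^rq)_{Nk}.
\end{equation}
For odd $N$ this is the decimated sequence of \cite{DS}, up to a shift of the index $n$. If $q_n=\pm1$, then $y_k$ takes at most $N^r+1$ values. We use the term \emph{plain decimation} for the encoder that stores every $y_k$ in full, at the rate $\lambda'\log_2(N^r+1)$. The main theorem of \cite{DS} bounds its distortion by
\begin{equation}\label{eq:DS}
2\,U\,C^r\,2^{-R/\lambda'},\qquad R=\lambda'\log_2(2N^r).
\end{equation}

Lin \cite{Lin1,Lin2} extended decimation to finite frames, for which Iwen and Saab \cite{IS} had given a randomized encoder. The schemes of \cite{G,DGK} attain an error $2^{-c\lambda}$ with no encoding step, but with a small $c$. Chou and G\"unt\"urk \cite{CG} approach the entropy bound by designing a different quantizer. We know of no improvement of \eqref{eq:DS} for a given $\sd$ stream of a bandlimited function. The benchmark is due to Kolmogorov and Tikhomirov \cite{KT}: the $\varepsilon$-entropy per unit time of bounded bandlimited functions is $(1+o(1))\log_2(1/\varepsilon)$. See \cite{FL} for the analogous problem in $L^2$.

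We borrow several ideas. Recovering a sample from its residue and a linear prediction is the principle of modulo sampling \cite{BKR,RO}. Ordentlich et al.\ \cite{Ord} used it to approach the mean-square rate-distortion function of Gaussian signals. As noted in \cite{RO}, the predictors used for noiseless recovery amplify quantization noise. Ours has $\ell^1$ norm bounded independently of the accuracy, which is possible because we reduce only some of the samples. Our first table is a periodic random covering in the manner of Rogers \cite{Rog}, and describing a point of a periodic codebook by its coset is familiar from nested codes \cite{ZSE}. The logarithmic instability of sampling near the Nyquist rate goes back to Bernstein; see \cite{OU}.

\section{Main results}

Our first theorem gives the optimal relation between rate and distortion.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $\lambda\ge2$, $r\ge1$ and $U,\mu>0$.
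\begin{enumerate}
\item[(i)] For every $R\ge0$ there is a code of rate at most $R$ with distortion
\[
\mathcal D\le C\big(\mu2^{-R}+E\big).
\]
Its encoder consists of the decimation \eqref{eq:y}, a linear filter, rounding to integers, and the reduction of some of these integers modulo $12$.
\item[(ii)] For $0<\eta\le\frac12$ and $R\ge C\ln(1/\eta)$ there is a code of rate at most $R$ with
\[
\mathcal D\le(1+\eta)\,\mu2^{-R}+C\ln(1/\eta)\,E.
\]
Besides filtering, rounding and modular arithmetic, it uses only two finite look-up tables, which depend on $\eta$ alone.
\item[(iii)] Suppose that a scheme quantizes every $f\in B_\pi(\mu)$ with a state bounded by $U_0\le U$. Then every code of rate $R$ has distortion at least $\mu2^{-R}$, already on the pairs produced by that scheme. If $E_0:=(1-U_0/U)E<\mu$, then its distortion on all admissible pairs is at least $E_0+(\mu-E_0)2^{-R}$.
\end{enumerate}
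\end{theorem}

\begin{remark}
With $R=\log_2(\mu/E)$, part (i) gives an error $O(E)=O(\mu2^{-R})$. Thus the stream is compressed to within an absolute number of bits of the optimum, while its accuracy is kept up to an absolute factor. The order may depend on $\lambda$, as it does in \cite{G,DGK}. If $R\to\infty$ and $2^RE/\mu\to0$, then (ii) and (iii) show that the least possible distortion is
\[
(1+o(1))\,\mu\,2^{-R}.
\]
By (iii), the bound in (i) is sharp up to a constant for all $R$ when $U\ge2U_0$ and $E\le\mu$. We do not determine the best constant when $\mu2^{-R}$ and $E$ are comparable.
\end{remark}

\begin{remark}
The tables in (ii) are very large when $\eta$ is small, but they do not grow with $R$, $\lambda$ or $r$. The factor $\ln(1/\eta)$ can be removed if one accepts a less explicit encoder. Choose any $f_1$ such that $(f_1,q)$ is admissible, and apply the construction to the exact samples of $f_1$. By \eqref{eq:sharp} below, $\|f-f_1\|_\infty\le2C_0E$, so that $\mathcal D\le(1+\eta)\mu2^{-R}+2C_0E$.
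\end{remark}

Our second theorem concerns encoders that do nothing but store the sequence $y$. It finds the exact performance of plain decimation for the greedy scheme, and shows that modular reduction alone restores the optimal order.

\begin{theorem}\label{thm:plain}
Fix a one-bit scheme of order $r$ whose state is bounded by $U$ for all $\lambda$.
\begin{enumerate}
\item[(i)] As $R\to\infty$, one can choose $\lambda$, an odd $N$ and a linear decoder so that plain decimation has rate at most $R$ and distortion at most
\[
\big(2\pi^{r-1}U+o(1)\big)\,2^{-R}\ln R .
\]
\item[(ii)] For the greedy first-order scheme with $\mu=1$ and $u_0=0$, this is sharp. For all odd $N\ge3$, all $\lambda\ge N$ and all decoders, plain decimation at rate at most $R$ has distortion at least $(2-o(1))2^{-R}\ln R$ on the pairs produced by the scheme. The $o(1)$ term depends only on $R$.
\item[(iii)] As $\lambda\to\infty$, one can choose an odd $N$ so that $y$ is stored without loss at a rate
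\[
R\le r\log_2\lambda+\log_2(6U+1)+o(1),
\]
simply by reducing some of the integers $N^r(1+y_k)/2$ modulo $\lceil6\cdot2^rU\rceil$. Linear reconstruction from $y$ then has error at most $CE=O_{r,U}(2^{-R})$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the greedy scheme, the encoder in (iii) counts the $+1$'s in blocks of about half a Nyquist interval. Every second count, with rare exceptions, is kept only modulo $12$. A four-bit counter that is allowed to overflow works equally well.
\end{remark}

\begin{remark}
The lemma in the appendix of \cite{DS} assumes $\lambda'>c$ for a fixed $c>1$, and its constant depends on $c$. Part (ii) shows that this dependence is real: \eqref{eq:DS} cannot hold with one constant as $\lambda'\to1$.
\end{remark}

\begin{remark}
For constant inputs, the greedy scheme produces only $O(n^2)$ words of length $n$ \cite{HIZ}, and \cite{DS} notes that no such bound is known for bandlimited inputs. In fact none holds, so in the worst case some lossy step is needed. If $u_0=0$ and $f$ is small enough, then $(q_{2j-1},q_{2j})=\pm(1,-1)$ for $2j\le n$, where the sign is that of $\sum_{i=1}^{2j-1}f(i/\lambda)$. Bandlimited functions interpolate arbitrary finite data and can be scaled down. Hence at least $2^{\lfloor n/2\rfloor}$ words occur.
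\end{remark}

\section{Proof of Theorem \ref{thm:main}}

We rely on two lemmas from the Appendix. Lemma \ref{lem:kernel} reconstructs $f$ from $y$, and Lemma \ref{lem:fold} undoes the modular reduction. Dividing $f$, $q$ and $u$ by $\mu$, we may assume in (i) and (ii) that $\mu=1$.

Fix any $N\le\lambda/2$. Lemma \ref{lem:kernel}, with $\delta=1/r$, gives a function $f^\sharp$, obtained from $y$ by a linear filter, such that
\begin{equation}\label{eq:sharp}
\|f^\sharp-f\|_\infty\le C_0E .
\end{equation}
For an integer $m\ge2$ and $0<\delta\le\frac12$, to be chosen later, put
\[
\Lambda:=\frac{m}{m-1-\delta},\qquad F(t):=f(t/\Lambda),\qquad x_k:=f^\sharp(k/\Lambda).
\]
Then $|x_k-F(k)|\le C_0E$. The spectrum of $F$ lies in $|\theta|\le\pi(1-(1+\delta)/m)$, as Lemma \ref{lem:fold} requires.

Fix a real Schwartz function $\varphi_0$ with $\varphi_0(0)=1$ and spectrum in $[-\pi,\pi]$, and let $\varphi(t):=\sinc(t)\varphi_0(t/m)$. Then $\varphi(0)=1$, and $\varphi$ vanishes at the other integers. Its Fourier transform equals that of $\sinc$ for $|\theta|\le\pi(1-1/m)$ and vanishes for $|\theta|\ge\pi(1+1/m)$. Therefore
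\begin{equation}\label{eq:rep}
F(t)=\sum_{k}F(k)\varphi(t-k)
\end{equation}
for every $F\in L^2$ with spectrum in $|\theta|\le\pi(1-1/m)$. Since $|\varphi(t)|\le C\min(1,|t|^{-1},mt^{-2})$, we have
\[
1\le A:=\sup_t\sum_k|\varphi(t-k)|\le C\ln m .
\]

Both decoders below compute a bounded sequence $\tilde x$, each term from a fixed finite window of symbols, and return
\begin{equation}\label{eq:dec}
\tilde f(t)=\sum_k\tilde x_k\,\varphi(\Lambda t-k).
\end{equation}
They therefore have fading memory. Both encoders repeat their format periodically, and we regard the data of one period as one symbol.

\subsection{Proof of (i)}

Let $\varepsilon:=\max(C_0E,2^{14-R})$. If $\varepsilon>1$, we store nothing and take $\tilde f=0$. Otherwise put
\[
\ell:=\log_2(4/\varepsilon)\ge2,\qquad m=2,\qquad\delta=1/\ell,\qquad L=\lceil\ell\rceil .
\]
Let $z_k$ be an integer nearest to $x_k/(2\varepsilon)$. Then $|z_k-F(k)/(2\varepsilon)|\le1$, so $z_k$ takes at most $1/\varepsilon+3\le2^\ell$ values.

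We store $z_k$ in full if $k$ is odd or divisible by $2L$, and modulo $12$ otherwise. The rate is at most
\[
\frac\Lambda2\Big(\ell+\frac\ell L+\log_212\Big)\le\frac{\ell}{\ell-1}(\ell+4.6)\le\ell+11.2\le\log_2\frac1\varepsilon+14\le R .
\]
The decoder recovers $z$ by Lemma \ref{lem:fold} with $\nu=1$, and sets $\tilde x_k=2\varepsilon z_k$. By \eqref{eq:rep} and \eqref{eq:dec}, the error is at most $2A\varepsilon$. Here $A$ is an absolute constant because $m=2$.\qed

\subsection{Proof of (ii)}

It suffices to prove the claim with $1+C\eta$ in place of $1+\eta$. We will encode the trailing digits of the samples with one table and the leading digits with another. Both tables are built from one convex body, whose volume cancels from the total rate.

\emph{Step 1: the convex body.} Put
\[
m:=\lceil\eta^{-2}\rceil,\qquad a:=\eta/A,\qquad s:=1/\lceil A/\eta^2\rceil .
\]
Choose an integer $d$ such that
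\begin{equation}\label{eq:d}
\sum_k|t-k|\,|\varphi(t-k)|\le\eta d\qquad\text{for all }t.
\end{equation}
Then choose an integer $n>4d$ so large that
\begin{equation}\label{eq:n}
\log_2\big(n\ln(2/s)+2\big)+4d\log_2(2/s+5)\le\eta n .
\end{equation}
All of these numbers depend only on $\eta$.

For a bounded sequence $e$, let $\|e\|_*:=\sup_t|\sum_ke_k\varphi(t-k)|$. Then $\|e\|_\infty\le\|e\|_*\le A\|e\|_\infty$. We identify $\R^n$ with the sequences supported on $\{1,\dots,n\}$, and call the first $d$ and the last $d$ coordinates \emph{outer}. Define
\[
K:=\{e\in\R^n:\ \|e\|_*\le1,\ \ |e_k|\le a\text{ for all outer }k\},
\]
and let $V$ be the volume of $K$. The set $K$ is convex and symmetric. With $Q=[-1,1]^n$, we have
\begin{equation}\label{eq:incl}
aQ\subset K\subset Q,\qquad sQ\subset\eta K .
\end{equation}

We need two further properties of $K$. First, split $\Z$ into the blocks $\{jn+1,\dots,jn+n\}$. Then
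\begin{equation}\label{eq:concat}
\text{if every block of $e$ belongs to $K$, then }\|e\|_*\le1+2\eta .
\end{equation}
Indeed, fix $t$. The block containing an integer nearest to $t$ contributes at most $1$ to $|\sum_k e_k\varphi(t-k)|$. The outer coordinates of the other blocks contribute at most $Aa=\eta$. The remaining coordinates are at distance at least $d$ from $t$, and contribute at most $\eta$ by \eqref{eq:d}.

Second, let $w$ be the trapezoidal function that vanishes outside $(d,n+1-d)$ and equals $1$ on $[2d,n+1-2d]$. Its Lipschitz constant is $1/d$. Let $\mathcal F$ be the set of $F\in L^2$ with $|F|\le1$ and spectrum in $|\theta|\le\pi(1-1/m)$. For $F\in\mathcal F$, \eqref{eq:rep} gives
\[
\sum_kw(k)F(k)\varphi(t-k)=w(t)F(t)+\sum_k\big(w(k)-w(t)\big)F(k)\varphi(t-k).
\]
By \eqref{eq:d}, this is at most $1+\eta$ in modulus. As $w$ vanishes at the outer coordinates, we obtain
\begin{equation}\label{eq:taper}
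\big(w(k)F(k)\big)_{k=1}^n\in(1+\eta)K\qquad(F\in\mathcal F).
\end{equation}

\emph{Step 2: the first table.} Choose
\[
J:=\big\lceil(2^n/V)\big(n\ln(2/s)+1\big)\big\rceil
\]
points $\gamma_1,\dots,\gamma_J$ independently and uniformly in $[0,2)^n$. Since $K\subset Q$, a given point belongs to $\gamma_i+K+2\Z^n$ with probability $V/2^n$. The set $s\Z^n/2\Z^n$ has $(2/s)^n$ elements. The expected number of those not covered by any $i$ is at most $(2/s)^n\exp(-JV/2^n)<1$.

We may therefore fix the $\gamma_i$ so that all are covered, and tabulate a covering translate for each. Given $X\in\R^n$, we round it to $s\Z^n$ and consult the table. By \eqref{eq:incl}, this yields $i\le J$ and $z\in\Z^n$ with
\begin{equation}\label{eq:vq}
X-\gamma_i-2z\in(1+\eta)K .
\end{equation}

\emph{Step 3: the second table.} This table lists the set
\[
\mathcal H:=\{h\in\Z^n:\ \text{for some }F\in\mathcal F,\ |sh_k-F(k)|\le2s\text{ for }1\le k\le n\}.
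\]
To count it, take $h\in\mathcal H$ and a corresponding $F$. Form $h'$ by replacing each of the first $2d$ and last $2d$ coordinates of $h$ by an integer nearest to $w(k)F(k)/s$. By \eqref{eq:taper} and \eqref{eq:incl}, the cube $sh'+\frac s2Q$ lies in $(1+4\eta)K$. Distinct vectors $h'$ give cubes with disjoint interiors, so there are at most $(1+4\eta)^nV/s^n$ of them.

Each of the $4d$ replaced coordinates had at most $2/s+5$ possible values. Hence
\[
|\mathcal H|\le(1+4\eta)^nVs^{-n}(2/s+5)^{4d}.
\]
We also have $J\le(2^n/V)(n\ln(2/s)+2)$. The volume $V$ cancels in the product, and \eqref{eq:n} gives
\begin{equation}\label{eq:tables}
\frac1n\log_2\big(J|\mathcal H|\big)\le\log_2\frac2s+7\eta .
\end{equation}

\emph{Step 4: the code.} Let $P\ge3$ be an integer such that $\varepsilon:=s/(2P)\ge C_0E$. Put
\[
\ell:=\log_2(1/\varepsilon),\qquad\delta=1/\ell,\qquad L=\lceil\ell\rceil,\qquad M=18m .
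\]
Apply \eqref{eq:vq} to each block of $x/\varepsilon$. This gives an index $i$ for each block, and an integer sequence $z$ with
\[
\Big|z_k-\frac{F(k)}{2\varepsilon}\Big|\le\frac{3+\eta}2+\frac12\le3 .
\]
Write $z_k=Ph_k+l_k$ with $0\le l_k<P$. Then $|sh_k-F(k)|\le2\varepsilon(3+P)\le2s$. Since $\mathcal F$ is invariant under translation, every block of $h$ lies in $\mathcal H$. We store:
\begin{itemize}
\item for each block, the index $i$ and the position of the block of $h$ in the list $\mathcal H$;
\item the number $l_k$, if $m\nmid k$ or $mL\mid k$;
\item the residue of $z_k$ modulo $M$, for all other $k$.
\end{itemize}

These data determine $z$, by Lemma \ref{lem:fold} with $\nu=3$. On each block the decoder sets $\tilde x=\varepsilon(\gamma_i+2z)$. By \eqref{eq:vq} and \eqref{eq:concat}, $\|\tilde x-x\|_*\le(1+\eta)(1+2\eta)\varepsilon$. Hence
\begin{equation}\label{eq:dist}
\mathcal D\le(1+\eta)(1+2\eta)\varepsilon+AC_0E,\qquad\text{where }A\le C\ln(1/\eta).
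\end{equation}

By \eqref{eq:tables}, the number of bits per sample is at most
\[
\log_2\frac2s+7\eta+\Big(1-\frac1m+\frac1{mL}\Big)\log_2P+\frac{\log_2M}m
\le\Big(1-\frac1m\Big)\ell+7\eta+\frac1m\log_2\frac{4M}s .
\]
The last term is at most $C\eta$, because $m\ge\eta^{-2}$ and $4M/s\le C\eta^{-5}$. There are $\Lambda\le2$ samples per unit time, and $\Lambda(1-1/m)\ell=\ell+1/(m-1-\delta)$. The rate is therefore at most $\ell+C_1\eta$, with $C_1$ absolute.

It remains to choose $P$. Let $\varepsilon_*:=2^{C_1\eta-R}$. If $\varepsilon_*\le C_0E$, the code from (i) already has distortion at most $CE$. Otherwise take $P=\lfloor s/(2\varepsilon_*)\rfloor$. The hypothesis $R\ge C\ln(1/\eta)$ ensures that $P\ge\max(3,1/\eta)$, so $\varepsilon_*\le\varepsilon\le(1+\eta)\varepsilon_*$. The rate is then at most $R$, and \eqref{eq:dist} completes the proof.\qed

\subsection{Proof of (iii)}

Let $\mathcal D$ be the distortion on the pairs produced by the scheme. Fix $\zeta>0$ and the corresponding memory $W$. For an odd integer $T$, consider the real trigonometric polynomials of period $T$ and degree at most $(T-1)/2$. They form a space of dimension $T$. Let $\mathcal B$ be its ball of radius $\mu$ in the supremum norm.

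If $\sigma>0$ is small enough, then for every $p\in\mathcal B$ the function $p(t)\sinc(\sigma t)$ lies in $B_\pi(\mu)$ and is within $\zeta$ of $p$ on $[0,T]$. Quantize and encode these functions, and group the polynomials according to the symbols attached to $[-W,T+W]$. There are at most $2^{R(T+2W+\tau)}$ groups, each of diameter at most $2\mathcal D+3\zeta$.

If $Y$ is the closure of a group, then $(Y-Y)/2$ lies in the ball of radius $\mathcal D+2\zeta$. By the Brunn--Minkowski inequality, the volume of $Y$ is at most that of this ball. The groups cover $\mathcal B$, so
\[
2^{R(T+2W+\tau)}\big((\mathcal D+2\zeta)/\mu\big)^T\ge1 .
\]
Letting $T\to\infty$ and then $\zeta\to0$ gives $\mathcal D\ge\mu2^{-R}$.

Now let $\mathcal D$ be the distortion on all admissible pairs. Take $0<\mu'<\mu-E_0$, a function $f\in B_\pi(\mu')$ with its stream $q$ from the scheme, and $t_0\in\R$. Put
\[
v(t):=(U-U_0)\cos\big((1-\sigma)\pi t+\vartheta\big)\sinc\big(\sigma(t-t_0)\big),\qquad
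g(t):=\sum_{j=0}^r(-1)^j\binom rj v(t-j/\lambda).
\]
The spectrum of $g$ lies in $[-\pi,\pi]$. As $\sigma\to0$, we have $\|g\|_\infty\le E_0+o(1)$, and $g(t_0)\to E_0$ for suitable phases $\vartheta$.

For small $\sigma$, both pairs $(f\pm g,q)$ are admissible, with states $u_n\pm v(n/\lambda)$. They have the same reconstruction $\tilde f$, so $|\tilde f(t_0)-f(t_0)|\le\mathcal D-E_0$. The first part, applied to $B_\pi(\mu')$, gives $\mathcal D-E_0\ge\mu'2^{-R}$. Finally, let $\mu'\to\mu-E_0$.\qed

\section{Proof of Theorem \ref{thm:plain}}

\subsection{Proof of (i) and (iii)}

For (i), let $\delta=1/(R\ln R)$ and $\lambda'=1+\delta$. Let $N$ be the largest odd integer with $N^r+1\le2^{R/\lambda'}$, and put $\lambda=\lambda'N$. Since $R\delta\to0$, we have $N^r=(1+o(1))2^R$. Hence $E\le(1+o(1))U\pi^r2^{-R}$. Lemma \ref{lem:kernel} bounds the distortion by $(2/\pi+o(1))E\ln R$, as required.

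For (iii), let $\delta=(\ln\lambda)^{-2}$ and $L=\lceil1/\delta\rceil$. Let $N$ be the largest odd integer not exceeding $(1-\delta)\lambda/2$. Then $\lambda'\ge2/(1-\delta)$ and $\lambda'=2+O(\delta)$.

The numbers $z_k=N^r(1+y_k)/2$ are integers in $[0,N^r]$. By \eqref{eq:ysplit} below, they are within $\nu=2^{r-1}U$ of the samples of $N^r(1+f_S(t/\lambda'))/2$. Thus Lemma \ref{lem:fold} applies with $m=2$ and $M=\lceil6\cdot2^rU\rceil\le2^r(6U+1)$. The rate is at most
\[
\frac{\lambda'}2\Big(\Big(1+\frac1L\Big)\log_2(N^r+1)+\log_2M\Big)=r\log_2\frac\lambda2+\log_2M+o(1).
\]
Once $y$ is recovered, \eqref{eq:sharp} bounds the error.\qed

\subsection{Proof of (ii)}

We construct two inputs with the same decimated sequence. Let $G$ be an odd, bounded, smooth function with spectrum in a compact subset of $(-\pi/\lambda',\pi/\lambda')$. Suppose that
\begin{equation}\label{eq:G}
|G(k)|<1\quad(k\in\Z),\qquad1+\|G'\|_\infty<N .
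\end{equation}
We claim that the distortion satisfies $\mathcal D\ge G(1/N)$.

To see this, put
\[
f_\pm(t):=\frac1N\pm\big(G(\lambda't)-G(\lambda't-1/N)\big).
\]
Then $\|f_\pm\|_\infty<1$ and $\sum_{n=1}^{Nk}f_\pm(n/\lambda)=k\pm G(k)$, with the usual convention for $k\le0$. Since $u_0=0$ and $|u_{Nk}|\le1$, the integer $\sum_{n=1}^{Nk}q_n$ differs from $k$ by less than $2$. It has the parity of $k$, because $N$ is odd, and so it equals $k$. Thus $y_k=1/N$ for both inputs.

For small $\sigma$, the functions $f_\pm(t)\sinc(\sigma t)$ belong to $B_\pi(1)$. The inequalities in \eqref{eq:G} are strict, so these functions also give $y_k=1/N$ on any prescribed finite range of $k$, once $\sigma$ is small enough. Their values at $t=0$ differ by $2G(1/N)$. The claim now follows from fading memory.

Suppose that $\lambda'\log_2(N+1)\le R$, where $R$ is large, and put $\delta_0:=(\ln R)^2/R$. There are two cases.

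\emph{Case 1: $N\le2^{R/(1+\delta_0)}$.} Since $\lambda'\le R$, we have $\lambda\le R\,2^{R-(\ln R)^2/2}=o(2^R/\ln R)$. The function $G(t)=\frac12\sin(\pi t/(2\lambda'))$ satisfies \eqref{eq:G}. It gives $\mathcal D\ge\frac12\sin\frac\pi{2\lambda}\ge\frac1{2\lambda}$, which is more than we need.

\emph{Case 2: $N>2^{R/(1+\delta_0)}$.} Then $\lambda'<1+\delta_0$. Put $\alpha=4\delta_0$, $\beta=\alpha\ln R$ and $c=(1+2/\ln R)^{-1}$, and define
\[
G(t):=\frac{2c}\pi\int_\alpha^1\rho(\xi)\sin\big((\pi-\xi)t\big)\frac{d\xi}\xi,\qquad
\rho(\xi):=(1-\xi)-(1-\xi/\beta)_+ .
\]
Here $0\le\rho\le1$ on $[0,1]$. The spectrum of $G$ lies in $|\theta|\le\pi-\alpha<\pi/\lambda'$. Also $\|G'\|_\infty\le2\ln(1/\alpha)\le2\ln R<N-1$.

To bound $G$ at the integers, consider the odd function
\[
\Phi(x):=\frac2\pi\int_0^1(1-\xi)\sin(\xi x)\frac{d\xi}\xi .
\]
Since $\Phi'(x)=2(1-\cos x)/(\pi x^2)$, it increases from $0$ to $1$ on $[0,\infty)$. We have $\sin((\pi-\xi)k)=-(-1)^k\sin(\xi k)$ and $\rho(\xi)\le\xi/\beta$. Therefore
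\[
|G(k)|\le c\Big(|\Phi(k)-\Phi(\beta k)|+\frac2\pi\int_0^\alpha\frac{d\xi}\beta\Big)\le c\Big(1+\frac1{\ln R}\Big)<1 .
\]
Thus \eqref{eq:G} holds, and
\[
\mathcal D\ge G(1/N)\ge\frac{2c}\pi\int_\beta^1(1-\xi)\sin\Big(\frac{\pi-\xi}N\Big)\frac{d\xi}\xi=(2-o(1))\frac{\ln(1/\beta)}N .
\]
Since $\ln(1/\beta)=(1-o(1))\ln R$ and $N\le2^R$, the proof is complete.\qed

\appendix

\begin{lemma}\label{lem:kernel}
There is an absolute constant $C_0$ with the following property. If $\lambda\ge2$ and $0<\delta\le\min(1/r,\lambda'-1)$, then there is a real Schwartz function $\tilde g$ such that, for every admissible pair, the function $f^\sharp(t):=\frac1{\lambda'}\sum_ky_k\tilde g(t-k/\lambda')$ satisfies
\[
\|f^\sharp-f\|_\infty\le\Big(\frac2\pi\ln\frac1{r\delta}+C_0\Big)E .
\]
\end{lemma}

\begin{proof}
As in \cite{DS}, we invert the averaging filter on the band. Its frequency response is
\[
\Theta(\omega)=\frac{1-e^{-i\omega/\lambda'}}{N(1-e^{-i\omega/\lambda})},
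\]
which does not vanish for $|\omega|<2\pi\lambda'$. Define $f_S$ by $\hat f_S=\Theta^r\hat f$, and put $v_k=u_{Nk}$. Since $(S\Delta u)_n=(u_n-u_{n-N})/N$, equation \eqref{eq:state} gives
\begin{equation}\label{eq:ysplit}
y_k=f_S(k/\lambda')-N^{-r}(\Delta^rv)_k .
\end{equation}

Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to $1$ on $[-\pi,\pi]$ and supported in $I:=[-\pi(1+\delta),\pi(1+\delta)]$. We may assume that $|\chi'|\le C/\delta$ and $|\chi''|\le C/\delta^2$. Define
\[
\tilde g(t):=\frac1{2\pi}\int\chi(\omega)\Theta(\omega)^{-r}e^{i\omega t}\,d\omega .
\]
By the sampling theorem, the first term of \eqref{eq:ysplit} contributes exactly $f$ to $f^\sharp$. In the second term we sum by parts $r$ times. This multiplies $\chi\Theta^{-r}$ by $N^{-r}(1-e^{-i\omega/\lambda'})^r$, and so turns it into $\chi(\omega)(1-e^{-i\omega/\lambda})^r$. Consequently
\begin{equation}\label{eq:kappa}
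\|f^\sharp-f\|_\infty\le E\,\sup_t\frac1{\lambda'}\sum_k|\kappa(t-k/\lambda')|,
\end{equation}
where
\[
\kappa(t):=\frac1{2\pi}\int B(\omega)\chi(\omega)e^{i\omega t}\,d\omega,\qquad B:=b^r,\qquad b(\omega):=\frac{\sin(\omega/2\lambda)}{\sin(\pi/2\lambda)} .
\]

Since $x\cot x\ge3/4$ on $(0,\pi/4]$, we have $|b(\omega)|\le(|\omega|/\pi)^{3/4}$ on $[-\pi,\pi]$. On the rest of $I$, concavity of the sine gives $|b|\le1+1/r$. Hence $\int_I|b|^j\le C/(j+1)$ for $0\le j\le r$. Also $|b'|\le1$ and $|b''|\le1$. It follows that, on $I$,
\[
|B|\le C,\qquad|B'|\le Cr,\qquad\int_I|B|\le\frac Cr,\qquad\int_I|B''|\le Cr .
\]
These bounds give
\[
|\kappa(t)|\le\begin{cases}
C/r,&|t|\le r,\\
1/(\pi|t|)+Cr/t^2+C\delta,&r<|t|\le1/\delta,\\
C/(\delta t^2),&|t|>1/\delta .
\end{cases}
\]
The first estimate is immediate. For the second, integrate by parts twice on $[-\pi,\pi]$, using $|B(\pm\pi)|=1$, and bound the integral over the rest of $I$ by $C\delta$. For the third, integrate by parts twice on $I$ and use $\int|(B\chi)''|\le C/\delta$.

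This majorant has integral at most $\frac2\pi\ln\frac1{r\delta}+C$ and total variation at most $C$. The Riemann sum in \eqref{eq:kappa} has step at most $1$, so it is bounded by the sum of these two quantities.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $m\ge2$ and $L\ge1$ be integers, let $0<\delta\le\frac12$ and $\nu,H>0$, and let $M\ge6m\nu$ be an integer. Let $F$ be the sum of a constant and an $L^2$ function with spectrum in $|\theta|\le\pi(1-(1+\delta)/m)$. Suppose that $z$ is an integer sequence with $|z_k-F(k)|\le\nu$ and $|z_k|\le H$ for all $k$. Then $z$ can be computed, without knowledge of $F$, from the data
\[
z_k\quad(\text{if }m\nmid k\text{ or }mL\mid k),\qquad z_k\bmod M\quad(\text{otherwise}).
\]
Each $z_k$ requires only the data within distance $m(L+p/\delta)$ of $k$, where $p=\lceil\log_2(2+6H/\nu)\rceil$.
\end{lemma}

\begin{proof}
Put
\[
\psi_0(t):=\sinc t+\sinc(t-1)=\frac{\sin\pi t}{\pi t(1-t)},\qquad
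\psi(t):=\psi_0(t)\big(\sinc(\delta t/p)\big)^p,
\]
and let $c_j:=(-1)^j\psi(j/m)$. Then $c_0=1$, and $c_{jm}=0$ for $j\ne0,1$.

For $0\le t\le1$, a telescoping sum gives $\sum_{l\in\Z}|\psi_0(t+l)|=2\psi_0(t)$. This is at most $8/\pi$, because $\sin\pi t\le4t(1-t)$. Moreover $|\sinc(\delta t/p)|\le1/\pi$ for $|t|\ge p/\delta$. Therefore
\begin{equation}\label{eq:c}
\sum_j|c_j|\le\frac{8m}\pi,\qquad\sum_{|j|>mp/\delta}|c_j|\le\frac{8m}\pi\,\pi^{-p}\le\frac{8m}\pi\cdot\frac\nu{6H} .
\end{equation}

The function $\psi$ is $O(t^{-2})$ and has spectrum in $[-\pi(1+\delta),\pi(1+\delta)]$. By Poisson summation, $\sum_jc_je^{-ij\theta}$ vanishes whenever $\theta$ is at distance at least $\pi(1+\delta)/m$ from $\pi+2\pi\Z$. This includes $\theta=0$ and the whole spectrum of $F$. Hence $\sum_jc_jF(k-j)=0$ for every $k$.

Define the prediction
\[
\hat z_k:=-\sum_{0<|j|\le mp/\delta}c_jz_{k-j}.
\]
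Then
\[
z_k-\hat z_k=\sum_jc_j\big(z_{k-j}-F(k-j)\big)-\sum_{|j|>mp/\delta}c_jz_{k-j},
\]
and \eqref{eq:c} yields
\[
|z_k-\hat z_k|\le\frac{8m}\pi\cdot\frac{7\nu}6<3m\nu\le\frac M2 .
\]
So $z_k$ is the unique integer in its residue class modulo $M$ that is nearest to $\hat z_k$.

If $m\mid k$, then $\hat z_k$ involves only $z_{k-m}$ and terms whose indices are not divisible by $m$. The latter are stored in full. Starting from any multiple of $mL$, we can therefore recover the next $L-1$ terms with index divisible by $m$, one after the other. Every step is exact, so no error accumulates.
\end{proof}

\end{document}
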